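\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\diff}{\mathfrak{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lc}{\lesssim}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\title[A characterization of weights for difference quotients]
{A characterization of the weights in weak type estimates for difference quotients}
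\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of weights for which the weak type estimate of Brezis, Seeger, Van Schaftingen and Yung holds uniformly on cubes. For $\ga\notin[-p,0]$, in all dimensions and for arbitrary pairs, the answer is a condition of Muckenhoupt type in which the harmonic mean is replaced by a Neumann eigenvalue. The excluded interval cannot be reduced. On the line we treat it by a testing condition. For one weight we give an explicit answer for all $d$, $p$ and $\ga$.
\end{abstract}
\maketitle

\section{Introduction}

The size of a gradient can be read off from the level sets of difference quotients. For $x\ne y$ write
\[
\diff_bf(x,y)=\frac{|f(x)-f(y)|}{|x-y|^{1+b}},
\]
and consider, for $1\le p<\infty$ and $f\in C_c^\infty(\R^d)$, the inequality
\begin{equation}\label{eq:BSVY}
\sup_{\la>0}\la^p\iint_{\diff_{\ga/p}f(x,y)>\la}|x-y|^{\ga-d}\,\d x\,\d y\lc\int_{\R^d}|\nabla f|^p\,\d x .
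\end{equation}
The case $\ga=-p$, $p>1$, appears in work of Nguyen \cite{Ng}, and the case $\ga=d$ is due to Brezis, Van Schaftingen and Yung \cite{BVY}. Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} proved that \eqref{eq:BSVY} fails when $\ga=0$, fails when $p=1$ and $-1\le\ga<0$, and holds in all other cases.

P\'erez, Seeger, Street and Yung \cite{PSSY} recently studied \eqref{eq:BSVY} with a weight $u(x)$ on the left and a weight $w$ on the right. They obtained the estimate on convex domains, and in particular uniformly on cubes, provided that
\[
(u,w)\in A_q,\qquad 1\le q\le p,\qquad p>d(q-1),\qquad \ga\notin[-qd,0].
\]
They also found an $A_p$ pair on the line for which it fails at $\ga=-p$, and asked for further necessary conditions. Our aim is to find conditions on the weights that are both necessary and sufficient.

Let $\mu$ be a nonnegative Radon measure on $\R^d$ and let $w\colon\R^d\to[0,\infty]$ be a Borel function. We identify a weight $u$ with the measure $u\,\d x$. For a cube $Q$ put
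\[
\d\mu_\ga(x,y)=|x-y|^{\ga-d}\,\d\mu(x)\,\d y,\qquad
E_\la(f,Q)=\{(x,y)\in Q\times Q: x\neq y,\ \diff_{\ga/p}f(x,y)>\la\}.
\]
We denote by $[\mu,w]_{p,\ga}\in[0,\infty]$ the best constant $C$ in
\begin{equation}\label{eq:main}
\la^p\mu_\ga(E_\la(f,Q))\le C\int_Q|\nabla f|^pw\,\d x ,
\end{equation}
where $Q$ ranges over all cubes, $f$ over all Lipschitz functions on $Q$, and $\la$ over $(0,\infty)$. By exhaustion, \eqref{eq:main} extends to locally Lipschitz functions on open cubes and on $\R^d$.

The $A_p$ condition compares the mean of $\mu$ on $Q$ with the harmonic type mean $(\av_Qw^{1-p'})^{1-p}$. We replace the latter by
\[
\Lambda_p(w,Q)=\ell(Q)^p\,\inf_f\frac{\int_Q|\nabla f|^pw\,\d x}{\min_{c\in\R}\int_Q|f-c|^p\,\d x},
\]
the infimum being over nonconstant Lipschitz functions. For $p=2$ and regular $w$, this is the first nonzero Neumann eigenvalue of $-\mathrm{div}(w\nabla\,\cdot\,)$ on $Q$, normalized to be scale invariant. We say that $(\mu,w)\in\cN_p$ if for some $K>0$
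\begin{equation}\label{eq:Np}
\frac{\mu(Q)}{|Q|}\le K\Lambda_p(w,Q)\qquad\text{for all cubes }Q,
\end{equation}
and we write $[\mu,w]_{\cN_p}$ for the infimum of such $K$. The condition involves one number for each cube, and it does not involve $\ga$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $1\le p<\infty$.
\begin{enumerate}[(a)]
\item For all $\ga\in\R$ and all pairs $(\mu,w)$ we have $[\mu,w]_{\cN_p}\lc_{d,p,\ga}[\mu,w]_{p,\ga}$.
\item If $\ga\notin[-p,0]$, then for all pairs $(\mu,w)$
\[
[\mu,w]_{p,\ga}\approx_{d,p,\ga}[\mu,w]_{\cN_p}.
\]
\item For each $\ga\in[-p,0]$ there is a pair $(u,w)\in\cN_p$ with $[u,w]_{p,\ga}=\infty$.
\end{enumerate}
\end{theorem}

No doubling or other regularity of $\mu$ or $w$ is assumed. On the line $\cN_p=A_p$, and in general $\cN_p$ contains the pairs considered in \cite{PSSY}; see \S\ref{sec:prelim}. The same class governs the weighted Bourgain--Brezis--Mironescu inequality, about which a question was raised in \cite[\S4.1]{PSSY}.

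\begin{cor}\label{cor:BBM}
Let $1\le p<\infty$ and $0\le s<1$. There is a constant $C$ such that
\begin{equation}\label{eq:BBM}
(1-s)\int_Q\int_Q\frac{|f(x)-f(y)|^p}{|x-y|^{d+sp}}\,\d y\,\d\mu(x)\le C\,\ell(Q)^{(1-s)p}\int_Q|\nabla f|^pw\,\d x
\end{equation}
for all cubes $Q$ and all Lipschitz $f$ if and only if $(\mu,w)\in\cN_p$. In that case one can take $C\lc_{d,p}[\mu,w]_{\cN_p}$, uniformly in $s$.
\end{cor}

For one weight the eigenvalue can be eliminated, and all $\ga$ can be treated. A locally integrable $w\ge0$, not almost everywhere zero, is called \emph{$p$-admissible} (cf.\ \cite{HKM}) if $w\,\d x$ is doubling and
\begin{equation}\label{eq:adm}
\frac1{w(Q)}\int_Q|f-f_Q^w|\,w\,\d x\le C\ell(Q)\Big(\frac1{w(Q)}\int_Q|\nabla f|^pw\,\d x\Big)^{1/p}
\end{equation}
for all cubes $Q$ and all Lipschitz $f$. Here $f^w_Q=w(Q)^{-1}\int_Qfw$. We also consider the growth condition
\begin{equation}\label{eq:growth}
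w(Q)\le C\Big(\frac{\ell(Q)}{\ell(P)}\Big)^Dw(P)\qquad\text{for all cubes }P\subset Q .
\end{equation}

\begin{theorem}\label{thm:one}
Let $d\ge1$, $1\le p<\infty$, and let $w\ge0$ be locally integrable and not almost everywhere zero.
\begin{enumerate}[(a)]
\item Let $p>1$ and $\ga\notin\{-p,0\}$, or let $p=1$ and $\ga\notin[-1,0]$. Then $[w,w]_{p,\ga}<\infty$ if and only if $w$ is $p$-admissible and \eqref{eq:growth} holds with $D=d+p$.
\item Let $p>1$ and $\ga=-p$. Then $[w,w]_{p,\ga}<\infty$ if and only if $w$ is $p$-admissible and \eqref{eq:growth} holds with some $D<d+p$.
\item In all other cases $[w,w]_{p,\ga}=\infty$.
\end{enumerate}
\end{theorem}

For example, let $d\ge2$, $p>1$ and $\alpha>-d$. Then $|x|^\alpha$ is $p$-admissible \cite[Ch.~15]{HKM}. So for $\ga\notin\{-p,0\}$ the one weight inequality holds exactly when $\alpha\le p$, and for $\ga=-p$ exactly when $\alpha<p$. The $A_p$ range is $\alpha<d(p-1)$. Thus $A_p$ is in general neither necessary nor sufficient.

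For two weights there remains the interval $-p\le\ga\le0$. If $\ga=0$ or $p=1$, and $w$ is locally integrable, then only $\mu=0$ can occur there (Proposition \ref{prop:never}). For the other parameters we have the following result.

\begin{theorem}\label{thm:critical}
Let $1<p<\infty$.
\begin{enumerate}[(a)]
\item Let $d\ge1$, $-p<\ga<0$, and let $w$ be $p$-admissible. Then $[\mu,w]_{p,\ga}<\infty$ if and only if $(\mu,w)\in\cN_p$.
\item Let $d=1$, $\ga\in\R$, and let $\sigma=w^{1-p'}$ be locally integrable. Then
\begin{equation}\label{eq:test}
[\mu,w]_{p,\ga}\approx_{p,\ga}\ \sup_{R}\ \sup_{\la>0}\ \frac1{\sigma(R)}
\sum_{\substack{I\in\cD(R)\\ \la<\sigma(I)|I|^{-1-\ga/p}\le2\la}}\Big(\frac{\sigma(I)}{|I|}\Big)^p\mu(I).
\end{equation}
Here $R$ ranges over the intervals with $\sigma(R)>0$, and $\cD(R)$ is the set of dyadic subintervals of $R$. If $\sigma$ is not locally integrable, then $[\mu,w]_{p,\ga}<\infty$ only for $\mu=0$.
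\end{enumerate}
\end{theorem}

The condition in \eqref{eq:test} is of the kind introduced by Sawyer \cite{Saw}, but it only counts intervals on which $\sigma$ has dimension $1+\ga/p$. In \S\ref{sec:example} we use it to construct, for each $\ga_0\in[-p,0)$, an $A_p$ pair for which \eqref{eq:main} fails exactly at $\ga=0$ and $\ga=\ga_0$. The case $\ga=-p$ has a capacitary characterization in all dimensions (Proposition \ref{prop:cap}). Together these results cover every pair with $w$ locally integrable, except when $d\ge2$, $p>1$, $-p<\ga<0$ and $w$ is not $p$-admissible. We leave that case open.

Earlier one weight results, for Muckenhoupt weights, were obtained by Li, Yang, Yuan, Zhang and Zhao \cite{LYYZZ}, who built on the work of Cohen, Dahmen, Daubechies and DeVore \cite{CDDD}. Dai, Lin, Yang, Yuan and Zhang \cite{DLYYZ} deduced an analogue of the case $\ga=d$ from a Poincar\'e inequality on doubling metric measure spaces. Sufficient conditions for inequalities of the type \eqref{eq:BBM} are given in \cite{HMPV,HLYY,LW}.

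Condition \eqref{eq:Np} controls one scale at a time, and the difficulty is to sum over scales. For general $w$ neither maximal functions nor cutoff functions are available. Instead we assign to each cube a set of \emph{values} of $f$, and we choose these sets so that they hardly overlap along any chain of cubes. This is a multiscale form of Maz'ya's truncation method \cite{Maz}. For $p=1$ it plays the role that the coarea formula has in \cite{CDDD}.

\subsection*{\it Notation}
Cubes are closed, with sides parallel to the axes. We write $\ell(Q)$ for the side length, $tQ$ for the concentric dilate, and $\av_Q$ for the Lebesgue average. The dyadic subcubes of $R$ of generation $n\geq 0$ form $\cD_n(R)$, and $\cD(R)=\bigcup_n\cD_n(R)$. Cubes with disjoint interiors are called non-overlapping; a point lies in at most $2^d$ non-overlapping cubes of $\cD(R)$. Throughout,
\[
\ka=1+\frac\ga p,\qquad t_Q=\ell(Q)^\ka,\qquad \nu(E)=\int_E|\nabla f|^pw\,\d x ,
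\]
so that $(t_Q/\ell(Q))^p=\ell(Q)^\ga$. We use the convention $0\cdot\infty=0$, and we only need to consider functions $f$ for which $\nu$ is finite. Note that $\nu$ does not charge the boundaries of cubes.

\section{Main estimates}

\subsection{Preliminaries on medians and the class $\cN_p$}\label{sec:prelim}

A continuous function $f$ on a cube $Q$ has a unique median $m_Q$. This is the number for which both $\{f>m_Q\}$ and $\{f<m_Q\}$ fill at most half of $Q$. Put
\[
\theta_Q(f,t)=\frac{|\{y\in Q:|f(y)-m_Q|\ge t\}|}{|Q|}.
\]
For every $c\in\R$ we have $|f-c|\ge|m_Q-c|$ on at least half of $Q$. It follows that
\begin{equation}\label{eq:med1}
\int_Q|f-m_Q|^p\le3^p\int_Q|f-c|^p,\qquad
\theta_Q(f,t)\le\frac{2}{|Q|}\,|\{y\in Q:|f(y)-c|\ge t/2\}| .
\end{equation}
Applied on a dyadic child $Q'$ of $Q$, the same observation gives
\begin{equation}\label{eq:med2}
|m_{Q'}-m_Q|\ge t\quad\Longrightarrow\quad\theta_Q(f,t)\ge2^{-d-1}.
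\end{equation}

Let $(\mu,w)\in\cN_p$ and $P\subset Q$. Using $f=\dist(\cdot,\R^d\setminus P)$ in the definition of $\Lambda_p(w,Q)$, we get
\begin{equation}\label{eq:bump}
\frac{\mu(Q)}{\ell(Q)^{d+p}}\lc_{d,p}[\mu,w]_{\cN_p}\frac{w(P)}{\ell(P)^{d+p}}
\end{equation}
whenever $w(P)<\infty$.

We now compare $\cN_p$ with the Muckenhoupt classes. A pair is in $A_q$ exactly when
\[
\mu(Q)(\av_Qg)^q\le C\int_Qg^qw
\]
for all cubes $Q$ and all bounded $g\ge0$. If $1\le q\le p$ and $p\ge d(q-1)$, the Sobolev--Poincar\'e inequality gives $\min_c\av_Q|f-c|^p\lc\ell(Q)^p(\av_Q|\nabla f|^{p/q})^q$. Hence $A_q\subset\cN_p$ in this range. For $d=1$, applying \eqref{eq:Np} on $3Q$ to a primitive of $g\chi_Q$ gives $\cN_p\subset A_p$, so $\cN_p=A_p$.

\subsection{The main technical ingredients}

The first lemma says that on a single cube we only have to pay for a prescribed set of values of $f$.

\begin{lemma}\label{lem:window}
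Let $K=[\mu,w]_{\cN_p}<\infty$, let $f$ be Lipschitz on $Q$, and let $t>0$. Let $W\subset\R$ be a finite union of intervals which meets each of $(m_Q-t,m_Q)$ and $(m_Q,m_Q+t)$ in measure at least $t/2$. Then
\[
\Big(\frac t{\ell(Q)}\Big)^p\mu(Q)\,\theta_Q(f,t)\le6^pK\,\nu(Q\cap f^{-1}(W)).
\]
\end{lemma}

\begin{proof}
Let $F=\phi\circ f$, where $\phi(s)=\int_{m_Q}^s\chi_W$. Then $F$ is Lipschitz with median $0$, and $|F|\ge t/2$ wherever $|f-m_Q|\ge t$. Moreover $|\nabla F|=\chi_W(f)|\nabla f|$ almost everywhere. By \eqref{eq:med1} and \eqref{eq:Np},
\[
\mu(Q)\,\theta_Q(f,t)\,(t/2)^p\le\frac{\mu(Q)}{|Q|}\int_Q|F|^p\le3^pK\ell(Q)^p\,\nu(Q\cap f^{-1}(W)).\qedhere
\]
\end{proof}

Taking $W=\R$ and using \eqref{eq:med2}, we find that for every child $Q'$ of $Q$
\begin{equation}\label{eq:step}
|m_{Q'}-m_Q|^p\,\mu(Q)\lc_{d,p}K\ell(Q)^p\,\nu(Q).
\end{equation}

Next we need a local version of the three lattice theorem (see \cite{LN}).

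\begin{lemma}\label{lem:cover}
Every cube $Q_0$ has a family $\cQ$ of subcubes, with side lengths of the form $2^{-k}\ell(Q_0)$, such that:
\begin{enumerate}[(i)]
\item any two distinct points $x,y\in Q_0$ lie in some $Q\in\cQ$ with $\ell(Q)\approx_d|x-y|$;
\item $\cQ$ is the union of $3^d$ families, each of the form $\bigcup_i\cD(R_i)$ with non-overlapping cubes $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $Q_0=[0,3]^d$. Let $\cQ$ consist of the cubes $2^{-k}(j+[0,3]^d)$, with $k\ge0$ and $j\in\mathbb Z^d$, that are contained in $Q_0$. Two points of $Q_0$ with $|x-y|_\infty\le2^{1-k}$ lie in such a cube of side $3\cdot2^{-k}$. Taking $k$ maximal, or $Q=Q_0$ if $|x-y|_\infty>2$, gives (i).

For $e\in\{0,1,2\}^d$ let $\cQ^e$ be the subfamily with $j\equiv2^ke\pmod 3$. Cubes of $\cQ^e$ of equal size do not overlap, and the children of a cube of $\cQ^e$ belong to $\cQ^e$. So (ii) holds with $R_i$ the maximal cubes of $\cQ^e$.
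\end{proof}

We can now reduce \eqref{eq:main} to an estimate for the dyadic sum
\[
\Sigma_R(f)=\sum_{Q\in\cD(R)}\ell(Q)^\ga\mu(Q)\,\theta_Q(f,t_Q).
\]

\begin{prop}\label{prop:reduce}
Let $\ga\in\R$. Suppose that $\Sigma_R(f)\le A\,\nu(R)$ for all cubes $R$ and all Lipschitz $f$. Then $[\mu,w]_{p,\ga}\lc_{d,p,\ga}A$.
\end{prop}

\begin{proof}
Fix $Q_0$, $f$ and $\la$, and let $\cQ$ be as in Lemma \ref{lem:cover}. The hypothesis, applied to $f/\tau$, gives
\begin{equation}\label{eq:scaled}
\sum_{Q\in\cQ}\ell(Q)^\ga\mu(Q)\,\theta_Q(f,\tau t_Q)\le3^dA\,\tau^{-p}\nu(Q_0)\qquad\text{for all }\tau>0 .
\end{equation}
Let $(x,y)\in E_\la(f,Q_0)$ and take $Q$ as in Lemma \ref{lem:cover}(i). Then $|f(x)-f(y)|>2\tau t_Q$, where $\tau=c\la$ and $c=c(d,\ka)>0$. So either $|f(y)-m_Q|>\tau t_Q$, or $x$ belongs to
\[
X_Q=\{x\in Q:|f(x)-m_Q|>\tau t_Q\}.
\]
Therefore
\[
\mu_\ga(E_\la(f,Q_0))\lc\sum_{Q\in\cQ}\ell(Q)^\ga\mu(Q)\,\theta_Q(f,\tau t_Q)+\sum_{Q\in\cQ}\ell(Q)^\ga\mu(X_Q).
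\]
The first sum is controlled by \eqref{eq:scaled}.

For $x\in X_Q$ choose nested cubes $P_n\in\cD_n(Q)$ containing $x$. We have $m_{P_n}\to f(x)$ and $\sum_{n\ge0}2^{-n/2}<4$. Hence for some $n$
\[
|m_{P_{n+1}}-m_{P_n}|\ge\tfrac14\tau2^{-n/2}t_Q=\tau_nt_{P_n},\qquad\text{where }\tau_n=\tfrac14\tau2^{n(\ka-1/2)}.
\]
By \eqref{eq:med2},
\[
\mu(X_Q)\le2^{d+1}\sum_{n\geq 0}\sum_{P\in\cD_n(Q)}\mu(P)\,\theta_P(f,\tau_nt_P).
\]
Given $P$ and $n$, there are at most $3^d$ cubes $Q\in\cQ$ with $P\in\cD_n(Q)$. Using \eqref{eq:scaled} for each $\tau_n$, and the identity $\ka p=p+\ga$, we obtain
\[
\sum_{Q\in\cQ}\ell(Q)^\ga\mu(X_Q)\lc A\,\nu(Q_0)\sum_{n\ge0}2^{n\ga}\tau_n^{-p}
=4^pA\,\tau^{-p}\nu(Q_0)\sum_{n\ge0}2^{-np/2}.\qedhere
\]
\end{proof}

The next theorem is the core of the paper.

\begin{theorem}\label{thm:dyadic}
Let $1\le p<\infty$, $\ga\notin[-p,0]$ and $K=[\mu,w]_{\cN_p}<\infty$. Then
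\[
\Sigma_R(f)\lc_{d,p,\ga}K\nu(R)
\]
for all cubes $R$ and all Lipschitz $f$.
\end{theorem}

\begin{proof}
If $W_Q$ satisfies the hypothesis of Lemma \ref{lem:window} with $t=t_Q$, then
\begin{equation}\label{eq:pay}
\ell(Q)^\ga\mu(Q)\,\theta_Q(f,t_Q)\le6^pK\,\nu(Q\cap f^{-1}(W_Q)).
\end{equation}
We shall choose $W_Q$ so that the sets $Q\cap f^{-1}(W_Q)$ have bounded overlap almost everywhere. Outside a null set, the cubes of $\cD(R)$ containing a given point form a chain.

\medskip
\noindent{\it The case $\ga<-p$.}
Here $\ka<0$, so $t_Q$ is smaller for larger cubes. Fix $N$ with $\sum_{n\ge1}2^{nN\ka}\le1/4$. Split $\cD(R)$ into $N$ families according to the generation modulo $N$, and let $\cF$ be one of them. For $Q\in\cF$ put
\[
J_Q=[m_Q-t_Q,m_Q+t_Q],\qquad
W_Q=J_Q\setminus\bigcup_{Q'\in\cF,\ Q'\supsetneq Q}J_{Q'}.
\]
The intervals removed have total length at most $2t_Q\sum_{n\ge1}2^{nN\ka}\le t_Q/2$, so \eqref{eq:pay} applies. If $Q\subsetneq Q'$ are both in $\cF$, then $W_Q\cap W_{Q'}=\emptyset$. Thus the sets $Q\cap f^{-1}(W_Q)$, $Q\in\cF$, are disjoint up to null sets. Summing gives $\Sigma_R(f)\le6^pNK\nu(R)$.

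\medskip
\noindent{\it The case $\ga>0$.}
Here $\ka>1$. Call $P\in\cD(R)$ \emph{rough} if it has a child $P'$ with $|m_{P'}-m_P|>t_P/8$. For such $P$, \eqref{eq:step} gives $\ell(P)^\ga\mu(P)\lc K\nu(P)$. Since $\ga>0$,
\[
\sum_{Q\in\cD(P)}\ell(Q)^\ga\mu(Q)\le\frac{2^d}{1-2^{-\ga}}\,\ell(P)^\ga\mu(P)\lc K\nu(P).
\]
The maximal rough cubes do not overlap. So the cubes contained in a rough cube contribute $O(K\nu(R))$ to $\Sigma_R(f)$.

Let $\cF$ be the family of the remaining cubes. If $Q'\subsetneq Q$ are in $\cF$, then no cube between them is rough, and hence
\[
|m_{Q'}-m_Q|\le\frac{t_Q}8\sum_{n\ge0}2^{-n\ka}\le\frac{t_Q}4 .
\]
We take $W_Q=\{s:t_Q/2<|s-m_Q|<t_Q\}$. If $W_Q$ meets $W_{Q'}$, then $t_Q/2<t_{Q'}+t_Q/4$. As $\ka>1$, this forces $Q'$ to be a child of $Q$. So almost every point lies in at most two of the sets $Q\cap f^{-1}(W_Q)$, $Q\in\cF$. Summing \eqref{eq:pay} over $\cF$ finishes the proof.
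\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Part (b) follows from part (a), Proposition \ref{prop:reduce} and Theorem \ref{thm:dyadic}. Part (c) is proved in \S\ref{sec:example}.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $C_0=[\mu,w]_{p,\ga}<\infty$. Fix a cube $Q$, a Lipschitz function $f$, and $t>0$. Pairs $(x,y)\in Q\times Q$ with $r/2<|x-y|\le r$ and $|f(x)-f(y)|\ge t$ lie in $E_\la(f,Q)$ for $\la=2^{-|\ka|-1}tr^{-\ka}$. By \eqref{eq:main}, their measure with respect to $\d\mu(x)\,\d y$ is
\[
\lc r^{d-\ga}C_0\la^{-p}\nu(Q)\approx C_0\,t^{-p}r^{d+p}\nu(Q).
\]
Summing over $r=2^{-j}\sqrt d\,\ell(Q)$, $j\ge0$, we get
\[
t^p\int_Q|\{y\in Q:|f(x)-f(y)|\ge t\}|\,\d\mu(x)\lc C_0\,\ell(Q)^{d+p}\nu(Q).
\]
If $f(x)\le m_Q+t$, the set in the integrand contains $Q\cap\{f\ge m_Q+2t\}$. Otherwise it contains $Q\cap\{f\le m_Q\}$, whose measure is at least as large. Therefore
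\[
t^p\mu(Q)\,|Q\cap\{f\ge m_Q+2t\}|\lc C_0\,\ell(Q)^{d+p}\nu(Q).
\]
For $j\in\mathbb Z$ we apply this with $t=2^{j-1}$ to the truncation $\min\{(f-m_Q-2^j)_+,2^j\}$, which has median $0$. The result is
\[
2^{jp}\mu(Q)\,|Q\cap\{f-m_Q\ge2^{j+1}\}|\lc C_0\,\ell(Q)^{d+p}\,\nu(Q\cap\{2^j<f-m_Q<2^{j+1}\}).
\]
Summing in $j$, and arguing in the same way for $-f$, we obtain
\[
\mu(Q)\int_Q|f-m_Q|^p\lc C_0\,\ell(Q)^{d+p}\nu(Q).
\]
This is \eqref{eq:Np} with $K\lc C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BBM}]
For each $x$ we have $\int_Q|f(x)-f(y)|^p\,\d y\ge\min_c\int_Q|f-c|^p$. So \eqref{eq:BBM} implies \eqref{eq:Np}.

Conversely, let $K=[\mu,w]_{\cN_p}<\infty$. We write $f(x)-m_Q$ as a telescoping sum of medians and use Minkowski's inequality and \eqref{eq:step}:
\begin{equation}\label{eq:poincare}
\Big(\int_Q|f-m_Q|^p\d\mu\Big)^{1/p}
\le\sum_{n\ge0}\Big(\sum_{P\in\cD_n(Q)}\mu(P)\max_{P'\in\cD_1(P)}|m_{P'}-m_P|^p\Big)^{1/p}
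\lc\ell(Q)\big(K\nu(Q)\big)^{1/p}.
\end{equation}
Together with \eqref{eq:Np} and \eqref{eq:med1} this gives
\[
\int_Q\int_Q|f(x)-f(y)|^p\,\d y\,\d\mu(x)\lc K\ell(Q)^{d+p}\nu(Q).
\]
By Lemma \ref{lem:cover}, the double integral in \eqref{eq:BBM}, taken over a cube $Q_0$, is
\[
\lc_{d,p} K\sum_{Q\in\cQ}\ell(Q)^{(1-s)p}\nu(Q)\le3^dK\,\ell(Q_0)^{(1-s)p}\nu(Q_0)\sum_{k\ge0}2^{-k(1-s)p}.
\]
The last sum is $O((1-s)^{-1})$.
\end{proof}

\begin{prop}\label{prop:never}
Let $w$ be locally integrable. Suppose that $\ga=0$, or that $p=1$ and $-1\le\ga<0$. If $[\mu,w]_{p,\ga}<\infty$, then $\mu=0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}(a) and \eqref{eq:bump}, $\mu(Q)\lc w(Q)$ for all cubes. Hence $\mu=u\,\d x$ for some weight $u$. If $\mu\ne0$, choose a common Lebesgue point $x_0$ of $u$ and $w$ with $u(x_0)>0$. The pairs $(u(x_0+r\,\cdot),w(x_0+r\,\cdot))$ satisfy \eqref{eq:main} with the same constant. Along a sequence $r\to0$ they converge to $(u(x_0),w(x_0))$, both in $L^1_{\mathrm{loc}}$ and almost everywhere. Fatou's lemma then gives \eqref{eq:BSVY} for all $f\in C_c^\infty(\R^d)$. By \cite{BSVY} this is false for the given parameters.
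\end{proof}

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:critical}}

In this section the implicit constants may depend on the constants in the hypotheses on the weights, except in \S\ref{sec:line}.

\subsection{Admissible weights}\label{sec:adm}

Let $p>1$ and let $w$ be $p$-admissible. Keith and Zhong \cite{KZ} proved that on a complete doubling metric measure space, a $p$-Poincar\'e inequality with $p>1$ implies a $q$-Poincar\'e inequality for some $q\in[1,p)$. On a geodesic space the dilation of the ball on the right hand side can be removed \cite[\S9]{HK}. We apply these results to $w\,\d x$ and the $\ell^\infty$ metric on $\R^d$. They show that \eqref{eq:adm} holds with some $q\in[1,p)$ in place of $p$.

Fix a cube $R$ and a Lipschitz function $f$, and put
\[
G_P=\Big(\frac1{w(P)}\int_P|\nabla f|^qw\Big)^{1/q},\qquad P\in\cD(R).
\]
Let $\cS$ be the family of principal cubes. That is, $R\in\cS$, and the $\cS$-children of $P\in\cS$ are the maximal cubes $P'\in\cD(P)$ with $G_{P'}>2G_P$. Removing its $\cS$-children from $P$ leaves a set $E_P$ with $w(E_P)\ge w(P)/2$, and these sets are disjoint up to null sets. Since $p/q>1$, the dyadic maximal theorem for $w\,\d x$ gives
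\begin{equation}\label{eq:principal}
\sum_{P\in\cS}G_P^p\,w(P)\lc\nu(R).
\end{equation}

Let $\pi Q$ be the smallest cube of $\cS$ containing $Q$, so that $G_Q\le2G_{\pi Q}$. By doubling and the $q$-Poincar\'e inequality, $|f^w_{P'}-f^w_P|\lc\ell(P)G_P$ for each child $P'$ of $P$. We telescope and group the cubes $P$ according to $\pi P$. This gives a constant $C_1$ such that for all $Q\in\cD(R)$
\begin{equation}\label{eq:pointwise}
|f-f_Q^w|\le C_1\ell(Q)G_{\pi Q}+U_Q\quad\text{a.e.\ on }Q,\qquad U_Q=\sum_{P\in\cD(Q),\,P\ne Q}c_P\chi_P .
\end{equation}
Here $c_P=C_1\ell(P)G_P$ for $P\in\cS$, and $c_P=0$ otherwise. By \eqref{eq:principal},
\begin{equation}\label{eq:energy}
\sum_Pc_P^p\,\frac{w(P)}{\ell(P)^p}\lc\nu(R).
\end{equation}

Now let $(\mu,w)\in\cN_p$, and write $a_Q=\mu(Q)/\ell(Q)^{d+p}$. We claim that for $\ga\ne0$
\begin{equation}\label{eq:typeII}
\Sigma_R(f)\lc\nu(R)+\sum_{Q\in\cD(R)}a_Q\,t_Q^p\,|\{U_Q\ge t_Q/4\}| .
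\end{equation}
Indeed, $\ell(Q)^\ga\mu(Q)=a_Qt_Q^p|Q|$. So by \eqref{eq:med1} and \eqref{eq:pointwise}, the cubes with $C_1\ell(Q)G_{\pi Q}<t_Q/4$ are accounted for by the last sum. The other cubes satisfy $\ell(Q)^\ga\le(4C_1G_{\pi Q})^p$, and $\mu(Q)\lc w(Q)$ by \eqref{eq:bump}. Since $\ga\neq0$, those with $\pi Q=P$ contribute a geometric series with sum $O(G_P^pw(P))$. Now \eqref{eq:principal} gives \eqref{eq:typeII}.

\begin{lemma}\label{lem:hardy}
In this situation, let $Q\in\cD(R)$ and let $e_P\ge0$ for $P\in\cS\cap\cD(Q)$. Then
\begin{equation}\label{eq:hardy}
a_Q\int_Q\Big(\sum_Pe_P\chi_P\Big)^p\d x\lc\sum_Pe_P^p\,\frac{w(P)}{\ell(P)^p}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the sum is finite. Let $F=\sum_Pe_P\varphi_P$, where $\chi_P\le\varphi_P\le\chi_{2P}$ and $|\nabla\varphi_P|\lc\ell(P)^{-1}\chi_{2P}$. Since $F$ vanishes outside $2Q$, its median on $4Q$ is $0$. By \eqref{eq:Np} on $4Q$ and \eqref{eq:med1}, the left side of \eqref{eq:hardy} is $\lc\|\nabla F\|_{L^p(w)}^p$.

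Let $M_w$ be the uncentered maximal operator for the doubling measure $w\,\d x$. For $h\ge0$,
\[
\int|\nabla F|\,h\,w\lc\sum_P\frac{e_P}{\ell(P)}\int_{2P}hw\lc\sum_P\frac{e_P}{\ell(P)}\int_{E_P}(M_wh)\,w
\le\Big(\sum_Pe_P^p\frac{w(P)}{\ell(P)^p}\Big)^{1/p}\|M_wh\|_{L^{p'}(w)}.
\]
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(a)]
Necessity is Theorem \ref{thm:main}(a). For sufficiency, by Proposition \ref{prop:reduce} it is enough to bound the last sum in \eqref{eq:typeII} by a constant times $\nu(R)$. We do this by dividing each coefficient $c_P$ among the ancestors of $P$.

Here $0<\ka<1$. Fix $N$ with $\sum_{n\ge1}2^{-nN\ka}\le1/2$, and let $\cF$ consist of the cubes of $\cD(R)$ whose generation lies in one residue class modulo $N$. Put $\tau_Q=t_Q/4$. For $Q\in\cF$ and $P\subsetneq Q$ define
\[
c_P^Q=\min\Big\{\tau_Q,\sum_{P\subset P'\subsetneq Q}c_{P'}\Big\}-\min\Big\{\tau_Q,\sum_{P\subsetneq P'\subsetneq Q}c_{P'}\Big\}.
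\]
Then $0\le c_P^Q\le c_P$, and $\sum_Pc_P^Q\chi_P=\min\{\tau_Q,U_Q\}$ almost everywhere. Next put
\[
e_P^Q=\Big(c_P^Q-\max_{Q'\in\cF,\ P\subsetneq Q'\subsetneq Q}c_P^{Q'}\Big)_+,
\]
where an empty maximum is $0$. For fixed $P$ these numbers are the increments of a running maximum. Hence
\begin{equation}\label{eq:share}
\sum_{Q\in\cF,\ Q\supsetneq P}(e_P^Q)^p\le\Big(\sum_{Q\in\cF,\ Q\supsetneq P}e_P^Q\Big)^p\le c_P^p .
\end{equation}
On the other hand, for almost every $y$ with $U_Q(y)\ge\tau_Q$,
\[
\sum_Pe_P^Q\chi_P(y)\ge\tau_Q-\sum_{Q'\in\cF,\ y\in Q'\subsetneq Q}\min\{\tau_{Q'},U_{Q'}(y)\}
\ge\tau_Q-\tau_Q\sum_{n\ge1}2^{-nN\ka}\ge\frac{\tau_Q}2 .
\]
By Chebyshev's inequality and Lemma \ref{lem:hardy},
\[
a_Q\,t_Q^p\,|\{U_Q\ge\tau_Q\}|\lc\sum_{P\subsetneq Q}(e_P^Q)^p\,\frac{w(P)}{\ell(P)^p}.
\]
We sum over $Q\in\cF$ using \eqref{eq:share} and \eqref{eq:energy}, and then over the $N$ residue classes.
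\end{proof}

\subsection{One weight}

Now $\mu=w\,\d x$, so $a_Q=w(Q)/\ell(Q)^{d+p}$. Condition \eqref{eq:growth} with $D=d+p$ says that
\begin{equation}\label{eq:mono}
a_Q\le C_0\,a_P\qquad\text{for all cubes }P\subset Q .
\end{equation}

\begin{prop}\label{prop:one}
Let $1\le p<\infty$ and let $w$ be as in Theorem \ref{thm:one}. Then $(w,w)\in\cN_p$ if and only if $w$ is $p$-admissible and \eqref{eq:mono} holds.
\end{prop}

\begin{proof}
Suppose that $(w,w)\in\cN_p$. Then \eqref{eq:bump} gives \eqref{eq:mono}, which implies doubling, and \eqref{eq:poincare} gives \eqref{eq:adm}. We turn to the converse.

\medskip
\noindent{\it The case $p>1$.}
We first prove \eqref{eq:hardy} directly from \eqref{eq:mono}, for arbitrary $e_P\ge0$, $P\in\cD(Q)$. Put
\[
\beta_P=\Big(\max_{P'\in\cD(Q),\ P'\supset P}a_{P'}\Big)^{1-p'}.
\]
These numbers do not increase when we pass to subcubes. Also $\beta_P\le a_Q^{1-p'}$, and $\beta_P\approx a_P^{1-p'}$ by \eqref{eq:mono}.

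Fix $n$ with $2^{np}\ge2C_0$. Every $P$ has a descendant $P'\in\cD_n(P)$ with $w(P')\ge2^{-nd}w(P)$. For this cube $a_{P'}\ge2C_0a_P$, and so $\beta_{P'}\le2^{1-p'}\beta_P$. It follows that
\[
\sum_{P'\in\cD_n(P)}\beta_{P'}|P'|\le(1-\eta)\beta_P|P|,\qquad\eta=2^{-nd}(1-2^{1-p'})>0 .
\]
By iteration, $\sum_{P'\in\cD(P)}\beta_{P'}|P'|\le n\eta^{-1}a_Q^{1-p'}|P|$ for every $P\in\cD(Q)$. For $h\ge0$, H\"older's inequality and the dyadic Carleson embedding theorem now give
\begin{align*}
\sum_Pe_P\int_Ph&\le\Big(\sum_Pe_P^pa_P|P|\Big)^{1/p}\Big(\sum_Pa_P^{1-p'}|P|(\av_Ph)^{p'}\Big)^{1/p'}\\
&\lc\Big(\sum_Pe_P^pa_P|P|\Big)^{1/p}a_Q^{-1/p}\|h\|_{L^{p'}(Q)}.
\end{align*}
Since $a_P|P|=w(P)/\ell(P)^p$, this is the dual form of \eqref{eq:hardy}.

For $Q=R$, \eqref{eq:pointwise} reads $|f-f_R^w|\le\sum_Pc_P\chi_P$. So \eqref{eq:hardy} and \eqref{eq:energy} yield $a_R\int_R|f-f_R^w|^p\lc\nu(R)$, which is \eqref{eq:Np}.

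\medskip
\noindent{\it The case $p=1$.}
We use the classical boxing argument. Let $f$ be Lipschitz on $Q$, and put
\[
E_s=Q\cap\{f>s\},\qquad \rho_s(P)=\int_{P\cap\{f=s\}}w\,\d\mathcal H^{d-1}.
\]
Apply \eqref{eq:adm} to $\delta^{-1}\min\{(f-s)_+,\delta\}$, use the coarea formula, and let $\delta\to0$. For almost every $s$ and all $P\in\cD(Q)$ we obtain
\[
\min\{w(P\cap E_s),\,w(P\setminus E_s)\}\lc\ell(P)\rho_s(P).
\]
Let $m$ be a median of $f$ on $Q$ with respect to $w\,\d x$, and let $s>m$. Consider the maximal cubes $P\in\cD(Q)$ which have a child $P'$ with $w(P'\cap E_s)>w(P')/2$. They cover the relatively open set $E_s$. By maximality (or, if $P=Q$, by the choice of $m$) they satisfy $w(P\cap E_s)\le w(P)/2$. By doubling they satisfy $w(P\cap E_s)\gtrsim w(P)$. Hence, for almost every $s>m$,
\[
a_Q|E_s|\le C_0\sum_Pa_P|P|=C_0\sum_P\frac{w(P)}{\ell(P)}\lc\sum_P\rho_s(P)\le2^d\rho_s(Q).
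\]
Integrating in $s$, and arguing in the same way for $-f$, gives $a_Q\int_Q|f-m|\lc\nu(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Part (a) follows from Proposition \ref{prop:one}, Theorem \ref{thm:main}(a),(b) and Theorem \ref{thm:critical}(a). Part (c) follows from Proposition \ref{prop:never}. It remains to prove (b), where $\ka=0$ and $t_Q=1$.

Suppose that $w$ is $p$-admissible and that \eqref{eq:growth} holds with $D=d+p-\eps$, $\eps>0$. Then $(w,w)\in\cN_p$, and $a_Q\lc2^{-n\eps}a_P$ for $P\in\cD_n(Q)$. H\"older's inequality gives
\[
U_Q^p\lc\sum_{n\ge1}2^{n\eps/2}\sum_{P\in\cD_n(Q)}c_P^p\chi_P\quad\text{a.e.}
\]
By \eqref{eq:energy},
\[
\sum_{Q\in\cD(R)}a_Q\int U_Q^p\lc\sum_{n\ge1}2^{-n\eps/2}\sum_{P\in\cD(R)}c_P^p\,a_P|P|\lc\nu(R).
\]
Now \eqref{eq:typeII} and Proposition \ref{prop:reduce} show that $[w,w]_{p,-p}<\infty$.

Conversely, suppose that $[w,w]_{p,-p}<\infty$. Then $w$ is $p$-admissible by Theorem \ref{thm:main}(a) and Proposition \ref{prop:one}. Fix $z\in\R^d$ and let $P_r$ be the cube with center $z$ and side $r$. Put
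\[
\psi(r)=r^{-d-p}w(P_r),\qquad\Psi(r)=\int_r^\infty\psi(s)\frac{\d s}s .
\]
Apply \eqref{eq:main} on $\R^d$ to $f=r^{-1}\dist(\cdot,\R^d\setminus P_r)$ with $\la=1/8$. The level set contains $(\R^d\setminus P_r)\times P_{r/2}$, so
\[
\int_{\R^d\setminus P_r}|x-z|^{-d-p}w(x)\,\d x\lc\psi(r).
\]
By Fubini's theorem, $\psi(r)\lc\Psi(r)\le C\psi(r)=-Cr\Psi'(r)$, with constants independent of $z$ and $r$. Hence $r^{\eps}\Psi(r)$ is nonincreasing for $\eps=1/C$. Therefore $\psi(r')\lc(r/r')^\eps\psi(r)$ for $r'\ge r$. If $P_r\subset Q$, then $Q\subset P_{2\ell(Q)}$, and we get \eqref{eq:growth} with $D=d+p-\eps$.
\end{proof}

\subsection{Two weights on the line}\label{sec:line}

\begin{proof}[Proof of Theorem \ref{thm:critical}(b)]
Let $\sigma_n=\min\{\sigma,n\}$, so that $\sigma_n^pw\le\sigma_n$. Suppose first that $\sigma(I)=\infty$ for some bounded interval $I$. The primitives of $\sigma_n\chi_I/\sigma_n(I)$ increase by $1$ across $I$, and their energy is at most $\sigma_n(I)^{1-p}\to0$. Thus $\Lambda_p(w,Q)=0$ for all $Q\supset3I$. By Theorem \ref{thm:main}(a), $[\mu,w]_{p,\ga}<\infty$ then forces $\mu=0$.

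Now let $\sigma$ be locally integrable. Let $T$ be the best constant in
\begin{equation}\label{eq:test2}
\la^p\sum_{I\in\cD(R),\ \sigma(I)>\la t_I}|I|^\ga\mu(I)\le T\sigma(R),
\end{equation}
over all intervals $R$ and all $\la>0$. Splitting the sum according to $2^j\la<\sigma(I)/t_I\le2^{j+1}\la$, $j\ge0$, shows that $T$ is comparable to the right side of \eqref{eq:test}.

\medskip
\noindent{\it Necessity.}
Let $f$ be a primitive of $\sigma\chi_R$. Applying \eqref{eq:main} to the primitives of $\sigma_n\chi_R$ and letting $n\to\infty$, we get
\[
\la^p\mu_\ga(E_\la(f,5R))\le[\mu,w]_{p,\ga}\,\sigma(R)\qquad\text{for all }\la>0.
\]
Let $I$ occur in \eqref{eq:test2} and let $x\in I$. Since $f$ is monotone, $|f(x)-f(y)|\ge\sigma(I)/2$ for all $y$ in at least one of the two components of $5I\setminus3I$. These pairs $(x,y)$ satisfy $|I|\le|x-y|\le3|I|$. So they lie in $E_{c\la}(f,5R)$ with $c=c(\ka)>0$, and their $\mu_\ga$ measure is $\gtrsim|I|^\ga\mu(I)$. Each pair arises from at most four intervals $I$. Hence $T\lc[\mu,w]_{p,\ga}$.

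\medskip
\noindent{\it Sufficiency.}
We follow Sawyer's argument \cite{Saw}. Let $f$ be Lipschitz on $R$ with $\nu(R)<\infty$. Write $|f'|=\phi\sigma$, so that $\int_R\phi^p\sigma=\nu(R)$. If $\theta_I(f,t_I)>0$, then $\int_I\phi\sigma\ge t_I$. Let $\cF_k$ consist of those $I\in\cD(R)$ with $\theta_I(f,t_I)>0$ and
\[
2^k<\frac1{\sigma(I)}\int_I\phi\sigma\le2^{k+1}.
\]
Every $I\in\cF_k$ satisfies $\sigma(I)>2^{-k-2}t_I$. Apply \eqref{eq:test2} with $\la=2^{-k-2}$ to each maximal interval of $\cF_k$. With $M_\sigma$ the maximal operator over $\cD(R)$ for the measure $\sigma\,\d x$, we obtain
\[
\Sigma_R(f)\le\sum_{k\in\mathbb Z}\sum_{I\in\cF_k}|I|^\ga\mu(I)\le T\sum_{k\in\mathbb Z}2^{(k+2)p}\sigma(\{M_\sigma\phi>2^k\})\lc_pT\int_R\phi^p\sigma .
\]
Proposition \ref{prop:reduce} now gives $[\mu,w]_{p,\ga}\lc T$.
\end{proof}

\section{Further discussion and perspectives}

\subsection{Pairs for which a single negative exponent fails}\label{sec:example}

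The following example extends the one in \cite[\S4.3.1]{PSSY}, which corresponds to $\ga_0=-p$.

\begin{prop}\label{prop:example}
Let $1<p<\infty$ and $-p\le\ga_0<0$. There is a pair $(u,w)\in A_p(\R)$ of continuous positive weights such that $[u,w]_{p,\ga}<\infty$ if and only if $\ga\notin\{\ga_0,0\}$.
\end{prop}

\begin{proof}
Put $\ka_0=1+\ga_0/p\in[0,1)$. Let $\cC$ be the set of nonnegative integers whose nonzero binary digits occur only at positions $k\ge0$ with $\lfloor\ka_0(k+1)\rfloor>\lfloor\ka_0k\rfloor$. For $k\ge0$, an interval $[2^kj,2^k(j+1))$ that meets $\cC$ contains exactly $2^{\lfloor\ka_0k\rfloor}$ points of $\cC$. Put $\delta(x)=1+\dist(x,\cC)$. Counting dyadic intervals of length about $s$ that meet $\cC$, we find that for every interval $I$
\begin{equation}\label{eq:count}
|\{x\in I:\delta(x)\le s\}|\lc s^{1-\ka_0}|I|^{\ka_0},\qquad s\ge1 .
\end{equation}
We take
\[
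u=\delta^{(1-\ka_0)(p-1)},\qquad w=\delta^{2(p-1)},\qquad\text{so that }\sigma=\delta^{-2}.
\]
Summing \eqref{eq:count} over dyadic $s$ gives $\sigma(I)\lc|I|^{\ka_0}$. Let $\alpha_I=(\av_Iu)(\av_I\sigma)^{p-1}$. The terms in \eqref{eq:test} are then $\alpha_I\sigma(I)$.

Call $I$ \emph{short} if $|I|\le\min_I\delta$, and \emph{long} otherwise. On a short interval $\delta$ is constant up to a factor $2$, so $\alpha_I\lc1$. On a long interval $\delta\le2|I|$, so
\begin{equation}\label{eq:long}
\alpha_I\lc\big(\sigma(I)|I|^{-\ka_0}\big)^{p-1}\lc1 .
\end{equation}
In particular $(u,w)\in A_p$.

Let $\ga\notin\{\ga_0,0\}$, that is, $\ka\notin\{\ka_0,1\}$. Consider the intervals $I\in\cD(R)$ with $\sigma(I)\approx\la|I|^\ka$. If $I$ is short and $x\in I$, then $\la|I|^{\ka-1}\approx\sigma(x)$. So the short intervals have bounded overlap, and they contribute $O(\sigma(R))$. If $I$ is long, \eqref{eq:long} gives $\alpha_I\lc(\la|I|^{\ka-\ka_0})^{p-1}\lc1$. Summing a geometric series over the generations, we see that the long intervals also contribute $O(\sigma(R))$. By Theorem \ref{thm:critical}(b), $[u,w]_{p,\ga}<\infty$.

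Now let $\ga=\ga_0$ and $R=[0,2^n]$. For $0\le k\le n$ there are about $2^{(n-k)\ka_0}$ intervals $I\in\cD(R)$ of length $2^k$ whose half-open version meets $\cC$. Each of them has $\sigma(I)\approx|I|^{\ka_0}$. By \eqref{eq:count} we have $\delta\gtrsim|I|$ on half of $I$, so $\alpha_I\gtrsim1$. Boundedly many values of $\la$ in \eqref{eq:test} account for all these intervals, and they contribute $\gtrsim n2^{n\ka_0}\gtrsim n\,\sigma(R)$. Hence $[u,w]_{p,\ga_0}=\infty$. The case $\ga=0$ follows from Proposition \ref{prop:never}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
If $p=1$ or $\ga=0$, take $u=w=1$ and use Proposition \ref{prop:never}. Otherwise take the pair $(u,w)$ of Proposition \ref{prop:example} with $\ga_0=\ga$. This settles the case $d=1$. For $d\ge2$ write $x=(x_1,x')$ and put $\tilde u(x)=u(x_1)$, $\tilde w(x)=w(x_1)$.

We first check that $(\tilde u,\tilde w)\in\cN_p$. Let $Q=I\times Q'$ and $\bar f(x')=w(I)^{-1}\int_If(s,x')w(s)\,\d s$. H\"older's inequality in the first variable gives
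\[
\int_Q|f-\bar f|^p\le\ell(Q)^p(\av_I\sigma)^{p-1}\int_Q|\nabla f|^p\tilde w .
\]
The Poincar\'e inequality on $Q'$ and Jensen's inequality give
\[
\min_c\int_Q|\bar f-c|^p\lc\ell(Q)^p(\av_Iw)^{-1}\int_Q|\nabla f|^p\tilde w .
\]
Since $(\av_Iw)^{-1}\le(\av_I\sigma)^{p-1}$, condition \eqref{eq:Np} follows from $(u,w)\in A_p$.

Finally, apply \eqref{eq:main} on the cube $I^d$ to functions of $x_1$ alone. Keep only the pairs with $|x'-y'|\le|x_1-y_1|$. For these $|x-y|\approx|x_1-y_1|$, and for fixed $x_1,y_1$ the admissible $(x',y')$ have measure $\gtrsim(|I|\,|x_1-y_1|)^{d-1}$. It follows that $[u,w]_{p,\ga}\lc[\tilde u,\tilde w]_{p,\ga}$, and the left side is infinite.
\end{proof}

\subsection{The exponent $\ga=-p$}

At this exponent the threshold does not depend on $|x-y|$, and Maz'ya's method \cite{Maz} applies directly. For disjoint compact sets $A,B\subset Q$, let $\mathrm{cap}(A,B;Q)$ be the infimum of $\int_Q|\nabla f|^pw$ over Lipschitz functions with $f\le0$ on $A$ and $f\ge1$ on $B$.

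\begin{prop}\label{prop:cap}
Let $d\ge1$ and $1\le p<\infty$. Then $[\mu,w]_{p,-p}$ is comparable to the best constant $C$ for which
\[
\mu_{-p}(A\times B)\le C\,\mathrm{cap}(A,B;Q)
\]
holds for all cubes $Q$ and all disjoint compact sets $A,B\subset Q$.
\end{prop}

\begin{proof}
If $f$ competes for the capacity, then $A\times B\subset E_{1/2}(f,Q)$. This gives one inequality. For the other, we may assume $\la=2$ by homogeneity. Let $A_j=Q\cap\{f\le j\}$ and $B_j=Q\cap\{f\ge j+1\}$. Then
\[
E_2(f,Q)\subset\bigcup_{j\in\mathbb Z}(A_j\times B_j)\cup(B_j\times A_j).
\]
By truncation, $\mathrm{cap}(A_j,B_j;Q)=\mathrm{cap}(B_j,A_j;Q)\le\nu(Q\cap\{j<f<j+1\})$. Now sum in $j$.
\end{proof}

\subsection{Open questions}

For $d\ge2$, $p>1$ and $-p<\ga<0$ we do not know a substitute for \eqref{eq:test} that applies to every $w$. By Theorem \ref{thm:main}(c) it would have to be strictly stronger than $\cN_p$.

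Our necessity arguments use \eqref{eq:main} on all cubes. On the line this is equivalent to the inequality on $\R$, since a function on an interval can be extended by constants. For $d\ge2$ our conditions are sufficient for the inequality on $\R^d$, but we have not characterized that global inequality on its own.

\end{document}
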